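\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[height=23.4cm,width=17cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bw}{{\bf w}}
\newcommand{\td}{\tau^{\rm dKdV}}
\newcommand{\tT}{\tau^{\rm Toda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Conjugate resolvents and the factorization formula]{Conjugate matrix resolvents and the factorization formula for the discrete KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

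\begin{abstract}
Dubrovin and Yang attached two tau-functions to a solution of the discrete KdV hierarchy, one directly and one through the Toda lattice. They proved that the second is, up to an elementary factor, the product of two consecutive values of the first. We give a short proof, by showing that one Toda matrix resolvent is conjugate to two consecutive discrete KdV matrix resolvents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The discrete KdV equation, also called the Volterra or Kac--van Moerbeke lattice~\cite{KvM}, is the first member of an integrable hierarchy. This hierarchy governs the GUE partition function with even couplings~\cite{Wi} and, through the Hodge--GUE correspondence~\cite{DLYZ}, a family of cubic Hodge integrals. Using the matrix-resolvent (MR) method of~\cite{BDY,DY17}, Dubrovin and Yang~\cite{DY20} associated two tau-functions with any of its solutions, and proved a factorization formula relating them. In this paper we derive their formula by conjugating $2\times2$ matrices.

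\subsection{The discrete KdV and Toda hierarchies}
Let $\Lambda$ be the shift $n\mapsto n+1$, $n\in\ZZ$. For a difference operator $Q$, let $Q_+$ be the sum of its terms with nonnegative powers of~$\Lambda$. Put
\[
P=\Lambda+w_n\Lambda^{-1},\qquad \cP=\Lambda+v_n+w_n\Lambda^{-1}.
\]
The discrete KdV hierarchy and the Toda lattice hierarchy are, respectively, the systems of commuting flows
\[
\frac{\p P}{\p s_j}=\bigl[(P^{2j})_+,P\bigr]\quad(j\ge1),\qquad\qquad
\frac{\p\cP}{\p t_k}=\bigl[(\cP^{k+1})_+,\cP\bigr]\quad(k\ge0).
\]
Solutions are formal power series in $\bs=(s_1,s_2,\dots)$ or $\bt=(t_0,t_1,\dots)$. Tau-functions are invertible series, so wherever they occur the initial values of $w_n$ are nonzero.

Since $[(P^{2j})_+,P]$ contains only odd powers of~$\Lambda$, the Toda flow $t_{2j-1}$ preserves the condition $v_n\equiv0$ and restricts there to the flow~$s_j$. Thus a discrete KdV solution $w_n(\bs)$ extends to the Toda solution with initial data $(0,w_n({\bf 0}))$, and the latter equals $(0,w_n(\bs))$ on the locus
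\begin{equation}\label{locus}
\bt=(0,s_1,0,s_2,\dots).
\end{equation}

\subsection{Matrix resolvents and tau-functions}
Write $\ZZ[\bw]$ and $\ZZ[{\bf v},\bw]$ for the polynomial rings in the variables $w_m$ and $v_m,w_m$ $(m\in\ZZ)$, and set
\[
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
T_n=\begin{pmatrix}z-v_n&-w_n\\1&0\end{pmatrix},\qquad
U_n(\lambda)=\begin{pmatrix}w_{n+1}+w_n-\lambda&w_nw_{n-1}\\-1&0\end{pmatrix}.
\]
If $\cP\psi=z\psi$, then $T_n$ sends the column $(\psi_n,\psi_{n-1})$ to $(\psi_{n+1},\psi_n)$. If $P^2\psi=\lambda\psi$, then $-U_n(\lambda)$ sends $(\psi_n,\psi_{n-2})$ to $(\psi_{n+2},\psi_n)$.

We quote the two facts that define the Toda tau-function \cite[Lemmas 1.2.1 and 1.2.3]{DY17}, in the form used in~\cite{DY20}. First, there is a unique $\R_n(z)\in{\rm Mat}\bigl(2,\ZZ[{\bf v},\bw][[z^{-1}]]\bigr)$, the \emph{Toda resolvent}, such that
\begin{equation}\label{Tres}
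\R_{n+1}T_n=T_n\R_n,\qquad \R_n=E+O(z^{-1}),\qquad \tr\R_n=1,\qquad\det\R_n=0.
\end{equation}
Second, a Toda solution has a tau-function, that is, a function $\tT_n(\bt)$ satisfying
\begin{align}
&\sum_{k,l\ge0}\frac{\p^2\log\tT_n}{\p t_k\,\p t_l}\,z^{-k-2}y^{-l-2}=\frac{\tr\R_n(z)\R_n(y)-1}{(z-y)^2},\label{t1}\\
&\frac1z+\sum_{k\ge0}z^{-k-2}\,\frac{\p}{\p t_k}\log\frac{\tT_{n+1}}{\tT_n}=[\R_{n+1}(z)]_{21},\label{t2}\\
&\frac{\tT_{n+1}\,\tT_{n-1}}{(\tT_n)^2}=w_n.\label{t3}
\end{align}
For the Toda solution extending $w_n(\bs)$, the restriction of $\tT_n$ to~\eqref{locus} is denoted by $\tau_n(\bs)$ and called the \emph{reduced tau-function} of $w_n(\bs)$.

The corresponding definitions for the discrete KdV hierarchy are from~\cite{DY20}. The \emph{basic resolvent} is the series $R_n(\lambda)\in{\rm Mat}\bigl(2,\ZZ[\bw][[\lambda^{-1}]]\bigr)$ such that
\begin{equation}\label{Dres}
R_{n+2}U_n=U_nR_n,\qquad R_n=E+O(\lambda^{-1}),\qquad\tr R_n=1,\qquad\det R_n=0.
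\end{equation}
Its existence and uniqueness will come out of our argument. A \emph{discrete KdV tau-function} of $w_n(\bs)$ is a function $\td_n(\bs)$ satisfying
\begin{align}
&\sum_{i,j\ge1}\frac{\p^2\log\td_n}{\p s_i\,\p s_j}\,\lambda^{-i-1}\mu^{-j-1}=\frac{\tr R_n(\lambda)R_n(\mu)-1}{(\lambda-\mu)^2},\label{d1}\\
&\frac1\lambda+\sum_{i\ge1}\lambda^{-i-1}\,\frac{\p}{\p s_i}\log\frac{\td_{n+2}}{\td_n}=[R_{n+2}(\lambda)]_{21},\label{d2}\\
&\frac{\td_{n+2}\,\td_{n-1}}{\td_{n+1}\,\td_n}=w_n.\label{d3}
\end{align}

\subsection{The factorization formula}
The following is Theorem~1 of~\cite{DY20}.

\begin{theorem}[Dubrovin--Yang]\label{main}
Let $w_n(\bs)$ be any solution of the discrete KdV hierarchy, $\tau_n$ any reduced tau-function of it, and $\td_n$ any discrete KdV tau-function of it. Then, for some constants $\alpha,\beta_0,\beta_1,\dots$,
\[
\tau_n(\bs)=e^{\alpha n+\beta_0+\sum_{k\ge1}\beta_ks_k}\,\td_n(\bs)\,\td_{n+1}(\bs).
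\]
\end{theorem}

From now on $v_n\equiv0$ in $T_n$ and $\R_n$. Our proof rests on the next proposition, in which
\[
H_n=\begin{pmatrix}1&-w_n\\0&1\end{pmatrix},\qquad J_n=\begin{pmatrix}1&0\\1&w_{n-1}\end{pmatrix}.
\]
The essential point is that these two matrices do not depend on the spectral parameter.

\begin{prop}\label{conj}
The basic resolvent exists and is unique. For each $n$ there are series $a,b,c,d\in\ZZ[\bw][[\lambda^{-1}]]$ such that, with $\lambda=z^2$,
\begin{equation}\label{three}
\R_n(z)=\begin{pmatrix}a&zb\\zc&d\end{pmatrix},\quad
H_n^{-1}R_{n+1}(\lambda)H_n=\begin{pmatrix}a&\lambda b\\c&d\end{pmatrix},\quad
J_nR_n(\lambda)J_n^{-1}=\begin{pmatrix}a&b\\\lambda c&d\end{pmatrix}.
\end{equation}
\end{prop}

The proof of Theorem~\ref{main} in \cite[Section~4.3]{DY20} is the only one known to us for arbitrary solutions. It identifies coefficients of both resolvents with coefficients of powers of~$P$, expresses all entries through one diagonal entry of~$\R_n$, and then verifies by a long expansion a quadratic identity involving five shifts of that entry. The relations between entries found there amount to the second formula in~\eqref{three}. Reading them as a conjugation, and adding the third formula, reduces the quadratic identity to multiplying out $(z+y)^2$ times a binomial. We use no lemma of~\cite{DY20}, although our final integration step is essentially the one made there.

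\begin{remark}
Two ideas in the proof have earlier sources. The splitting of $P^2$ into two Jacobi operators, on the even and on the odd sites, is the classical Miura-type link between the Toda and Kac--van Moerbeke lattices; see~\cite{GHSZ,MT}. The device of conjugating a matrix resolvent and recognizing the result by uniqueness was used by Fu and Yang \cite[Section~3]{FY} to compare the Toda and nonlinear Schr\"odinger hierarchies. There the conjugation is independent of the spectral parameter and preserves the two-point trace. Here the conjugations of $\R_n(z)$ depend on~$z$, and two of them must be combined. We also mention that $R_n$ is expressed through wave functions in~\cite{FLY}, and that for the even GUE solution the two factors in Theorem~\ref{main} are Laguerre partition functions~\cite{GGR}.
\end{remark}

\noindent{\bf Organization of the paper.}
Proposition~\ref{conj} is proved in Section~\ref{secconj} and Theorem~\ref{main} in Section~\ref{secmain}. Section~\ref{secex} is a supplement, not needed for the theorem: it shows that the existence of $\td_n$ follows from the same computation.

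\section{Comparison of the matrix resolvents}\label{secconj}

In this section the $w_m$ are indeterminates, and matrices are inverted over $\QQ(\bw)((z^{-1}))$. We begin with a standard uniqueness statement.

\begin{lemma}\label{uniq}
At most one family $X_n\in{\rm Mat}\bigl(2,\ZZ[\bw][[z^{-1}]]\bigr)$, $n\in\ZZ$, satisfies
\begin{equation}\label{X}
X_{n+2}\,U_n(z^2)=U_n(z^2)\,X_n,\qquad X_n=E+O(z^{-1}),\qquad\tr X_n=1,\qquad\det X_n=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that two such families differ by $Y_nz^{-k}+O(z^{-k-1})$, with $k\ge1$ and not all $Y_n$ zero. As $U_n(z^2)=-z^2E+O(1)$, the first equation gives $Y_{n+2}E=EY_n$ for all~$n$, so every $Y_n$ is diagonal. The two determinants differ by $[Y_n]_{22}\,z^{-k}+O(z^{-k-1})$, so $[Y_n]_{22}=0$. The traces agree, so $[Y_n]_{11}=0$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conj}]
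Let
\[
K_n=H_n\diag(z,1)=\begin{pmatrix}z&-w_n\\0&1\end{pmatrix}.
\]
For a solution of $P\psi=z\psi$, this matrix sends $(\psi_n,\psi_{n-1})$ to $(\psi_{n+1},\psi_{n-1})$. That suggests the following two identities, which are checked by multiplication:
\begin{align}
K_{n+2}T_{n+1}T_n&=\begin{pmatrix}z(z^2-w_{n+1}-w_{n+2})&-w_n(z^2-w_{n+2})\\z&-w_n\end{pmatrix}=-U_{n+1}(z^2)K_n,\label{id1}\\
J_nK_{n-1}&=\begin{pmatrix}z&-w_{n-1}\\z&0\end{pmatrix}=\diag(1,z)\,T_{n-1}.\label{id2}
\end{align}

We claim that $X_{n+1}:=K_n\R_nK_n^{-1}$ satisfies~\eqref{X}. Its coefficients lie in $\ZZ[\bw]$ because $\det K_n=z$, and its trace and determinant are those of~$\R_n$. The first equation of~\eqref{X} follows from~\eqref{id1} and $\R_{n+2}T_{n+1}T_n=T_{n+1}T_n\R_n$. For the leading term, the $(1,2)$-entry of $\R_{n+1}T_n=T_n\R_n$ gives
\[
z[\R_n]_{12}=w_n\bigl([\R_n]_{22}-[\R_{n+1}]_{11}\bigr)=-w_n+O(z^{-1}).
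\]
Hence
\[
X_{n+1}=H_n\begin{pmatrix}1&-w_n\\0&0\end{pmatrix}H_n^{-1}+O(z^{-1})=E+O(z^{-1}),
\]
and the claim is established.

Conditions~\eqref{X} are invariant under $z\mapsto-z$. By Lemma~\ref{uniq}, $X_n$ is therefore a series in $\lambda=z^2$, and it is the unique solution of~\eqref{Dres}. Thus
\[
R_{n+1}(z^2)=K_n\R_n(z)K_n^{-1}.
\]
Define $a,b,c,d$ by the second formula in~\eqref{three}. The last equality then becomes the first formula in~\eqref{three}. Finally, the same equality at $n-1$, together with \eqref{id2} and~\eqref{Tres}, gives
\[
J_nR_n(z^2)J_n^{-1}=\diag(1,z)\,T_{n-1}\R_{n-1}T_{n-1}^{-1}\diag(1,z)^{-1}=\diag(1,z)\,\R_n\diag(1,z)^{-1},
\]
which is the third formula.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

We restrict \eqref{t1}--\eqref{t3} to the locus~\eqref{locus}, where $\p/\p t_{2i-1}=\p/\p s_i$, and put $\lambda=z^2$, $\mu=y^2$.

Firstly, conjugation by $H_n$ does not change the $(2,1)$-entry of a matrix. So \eqref{three}, taken at $n+1$, gives $[\R_{n+1}(z)]_{21}=z\,[R_{n+2}(\lambda)]_{21}$. The part of~\eqref{t2} that is odd in~$z$, divided by~$z$, therefore reads
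\begin{equation}\label{one}
\frac1\lambda+\sum_{i\ge1}\lambda^{-i-1}\,\frac{\p}{\p s_i}\log\frac{\tau_{n+1}}{\tau_n}=[R_{n+2}(\lambda)]_{21}.
\end{equation}

Secondly, fix $n$ and set
\[
\Phi=a(\lambda)a(\mu)+d(\lambda)d(\mu)-1,\qquad\Psi=b(\lambda)c(\mu)+c(\lambda)b(\mu).
\]
Since $H_n$ and $J_n$ do not depend on the spectral parameter, \eqref{three} yields
\begin{align*}
\tr\R_n(z)\R_n(y)-1&=\Phi+zy\,\Psi,\\
\tr R_{n+1}(\lambda)R_{n+1}(\mu)-1&=\Phi+\lambda\,b(\lambda)c(\mu)+\mu\,c(\lambda)b(\mu),\\
\tr R_n(\lambda)R_n(\mu)-1&=\Phi+\mu\,b(\lambda)c(\mu)+\lambda\,c(\lambda)b(\mu).
\end{align*}
These identities have coefficients in $\ZZ[\bw]$, so they hold on every solution. The last two lines add up to $2\Phi+(\lambda+\mu)\Psi$. By the first line, \eqref{t1} multiplied by $(\lambda-\mu)^2$ is
\[
(\lambda-\mu)^2\sum_{k,l\ge0}\frac{\p^2\log\tT_n}{\p t_k\,\p t_l}\,z^{-k-2}y^{-l-2}=(\lambda+\mu+2zy)\,(\Phi+zy\,\Psi).
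\]
Keep the terms that are odd in both $z$ and~$y$. On the left these have $k=2i-1$, $l=2j-1$, and then $z^{-k-2}y^{-l-2}=zy\,\lambda^{-i-1}\mu^{-j-1}$. On the right they are $zy\bigl(2\Phi+(\lambda+\mu)\Psi\bigr)$. Therefore
\begin{equation}\label{two}
\sum_{i,j\ge1}\frac{\p^2\log\tau_n}{\p s_i\,\p s_j}\,\lambda^{-i-1}\mu^{-j-1}=(1+\Lambda)\,\frac{\tr R_n(\lambda)R_n(\mu)-1}{(\lambda-\mu)^2}.
\end{equation}

Thirdly, let $\rho_n=\tau_n/(\td_n\td_{n+1})$. Comparing \eqref{t3} with~\eqref{d3}, \eqref{one} with~\eqref{d2}, and \eqref{two} with~\eqref{d1}, we get
\begin{equation}\label{rho}
\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2}=1,\qquad
\frac{\p}{\p s_i}\log\frac{\rho_{n+1}}{\rho_n}=0,\qquad
\frac{\p^2\log\rho_n}{\p s_i\,\p s_j}=0.
\end{equation}
So $\rho_{n+1}/\rho_n$ and $\p\log\rho_n/\p s_k$ depend neither on $n$ nor on~$\bs$. Call them $e^\alpha$ and~$\beta_k$. Then $\rho_n\,e^{-\alpha n-\sum_{k\ge1}\beta_ks_k}$ is a nonzero constant~$e^{\beta_0}$, which is the assertion of the theorem. \qed

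\begin{remark}
The proof is the same when $n$ is a continuous variable. ``Independent of~$n$'' then means invariant under~$\Lambda$, which is the usual meaning in any class of functions without nonconstant periodic members.
\end{remark}

\section{Existence of the discrete KdV tau-function}\label{secex}

Formulae \eqref{one} and~\eqref{two} were obtained without reference to $\td_n$. We now use them to recover its existence, first proved in~\cite{DY20}. We need a familiar property of local expressions.

\begin{lemma}\label{local}
Let $p\in\ZZ[\bw]$. If $(\Lambda-1)p$ vanishes on every solution, then $p$ is constant. If $(\Lambda+1)p$ vanishes on every solution, then $p=0$.
\end{lemma}

\begin{proof}
The initial values $w_m({\bf 0})$ are arbitrary nonzero numbers, so $\Lambda p=\pm p$ in $\ZZ[\bw]$. If $w_m$ were the variable of largest index in~$p$, then $w_{m+1}$ would occur in $\Lambda p$ but not in~$p$. So $p$ is constant, and in the second case it equals its own negative.
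\end{proof}

\begin{prop}
Every solution with nonzero initial values has a discrete KdV tau-function.
\end{prop}

\begin{proof}
By the trace and determinant conditions in~\eqref{Dres},
\[
\tr R_n(\lambda)R_n(\mu)-1=\det\bigl(R_n(\lambda)-R_n(\mu)\bigr).
\]
Each entry of $R_n(\lambda)-R_n(\mu)$ is divisible by $\lambda^{-1}-\mu^{-1}$. Hence the right-hand side of~\eqref{d1} has the form $\sum_{i,j\ge1}\Omega_{ij}(n)\lambda^{-i-1}\mu^{-j-1}$, with $\Omega_{ij}(n)=\Omega_{ji}(n)\in\ZZ[\bw]$.

The flows are polynomial, so $\p_{s_k}\Omega_{ij}(n)-\p_{s_i}\Omega_{kj}(n)$ is given by a polynomial $p$ that does not depend on the solution. By~\eqref{two}, $(\Lambda+1)p$ vanishes on every solution, and Lemma~\ref{local} gives $p=0$. We can therefore choose $f_0(\bs)$ with $\p_{s_i}\p_{s_j}f_0=\Omega_{ij}(0)$. Define the other $f_n$, $n\in\ZZ$, by $f_n+f_{n+1}=\log\tau_n$. Then $e^{f_n}$ satisfies \eqref{d1} by~\eqref{two} and induction on~$|n|$. It satisfies \eqref{d2} by~\eqref{one}, and \eqref{d3} by~\eqref{t3}.
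\end{proof}

\begin{remark}
Conversely, if the existence of $\td_n$ for all solutions is granted, then Lemma~\ref{local} derives the last two equations in~\eqref{rho} from the first. By \eqref{t1}, \eqref{t2}, \eqref{d1} and~\eqref{d2}, their left-hand sides are polynomials in $\bw$ that do not depend on the solution. They have no constant term, because at $\bw=0$ both resolvents become $\left(\begin{smallmatrix}1&0\\1/x&0\end{smallmatrix}\right)$, where $x$ is the spectral parameter. By the first equation in~\eqref{rho}, on every solution they are annihilated by $\Lambda-1$ and $(\Lambda-1)^2$, respectively. Applying the lemma once or twice shows that they vanish. This route moves the work into the existence statement, on which the proof in Section~\ref{secmain} does not rely.
\end{remark}

\end{document}
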